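# A Schwartz kernel theorem for singular foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Androulidakis, Mohsen and Yuncken attached to every singular foliation an algebra of transverse Schwartz kernels, in which the smooth kernels form an ideal. We prove the converse: a multiplier of the smooth ideal is given by a transverse kernel if and only if it is continuous in charts, and the kernel is unique. The continuity condition is automatic for the orbit foliation of any proper action, but it cannot be dropped in general. We also prove that the smooth ideal of every singular foliation is H-unital.

## 1. Introduction

Let $\mathcal F$ be a singular foliation on a manifold $M$. Write $\mathcal E_r=\mathcal E'_r(\mathcal F)$ and $\mathcal E=\mathcal E'_{r,s}(\mathcal F)\subset\mathcal E_r$ for the algebras of $r$-fibred and of transverse kernels of [AMY]. Let $\mathcal A\subset\mathcal E$ be the algebra of compactly supported smooth kernels. The definitions are recalled in §2.

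### Known results

The main results of [AMY] are that $\mathcal E$ acts on functions and generalized functions on $M$, on the leaves and on their holonomy covers, and that the smooth kernels form an ideal in $\mathcal E$. Pseudodifferential kernels had earlier been realized as multipliers in [AS2]. Neither paper characterizes the operators that have kernels.

More is known for Lie groupoids.

- Lescure, Manchon and Vassout [LMV] identified compactly supported transverse distributions with the compactly supported, adjointable, continuous operators commuting with right convolution.
- Dixmier–Malliavin factorization was proved by Francis [Fr1] and by Lescure and Vassout [LV].
- Francis [Fr2] strengthened this to H-unitality. Aretz and Blohmann [AB] obtained related bornological results.

The holonomy groupoid of a singular foliation is in general not a Lie groupoid, and there is no ambient space of distributions in which to apply Schwartz's theorem. To my knowledge, neither a kernel theorem nor H-unitality was known in this generality.

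### New results

A *multiplier* $T$ of $\mathcal A$ is a pair of linear maps $a\mapsto Ta$, $a\mapsto aT$ of $\mathcal A$ with $(aT)b=a(Tb)$. Multipliers form an algebra $\mathcal M(\mathcal A)$.

A *chart space* is the Fréchet space $\mathcal D_K(U)$ of smooth densities on a bisubmersion $U$ supported in a compact set $K$. Each $b\in\mathcal D_K(U)$ has a class $[b]\in\mathcal A$. A linear map $L:\mathcal A\to\mathcal A$ is *chartwise continuous* if every chart space $E$ has a continuous linear map $\tilde L$ to some chart space such that $L[b]=[\tilde Lb]$ for $b\in E$. A multiplier is chartwise continuous if both of its maps are.

**Theorem A (kernel theorem).** *Let $\mathcal F$ be any singular foliation.*

1. *If $P\in\mathcal E_r$ and $P\mathcal A=0$, then $P=0$.*
2. *Convolution is an isomorphism from $\mathcal E$ onto the algebra of chartwise continuous multipliers of $\mathcal A$.*
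3. *If $M$ is compact, convolution is an isomorphism from $\mathcal E_r$ onto the algebra of chartwise continuous endomorphisms of the right $\mathcal A$-module $\mathcal A$.*

Call an action of a connected Lie group $G$ *conical* if there is a function $\operatorname{depth}:M\to\mathbb N$ with the following property. Each $x$ has an invariant open neighbourhood equivariantly diffeomorphic to $\mathbb R^d\times Y$. Here $G$ acts trivially on $\mathbb R^d$, $Y$ is an equivariant vector bundle over the orbit of $x$, and all points $(u,y)$ with $y\ne0$ have smaller depth than $x$.

Proper actions are conical (§6). So are linear actions that are transitive on $\mathbb R^n\setminus0$, such as that of $SL_n(\mathbb R)$ for $n\ge2$.

**Theorem B (the continuity condition).**

1. *Suppose that $\mathcal F$ comes from a conical action, or that $\mathcal F$ is projective with Hausdorff holonomy groupoid. Then $\mathcal E=\mathcal M(\mathcal A)$.*
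2. *There is an action of $\mathbb R^2$ on $\mathbb R^2$ for which $\mathcal A$ has a multiplier that is not given by any element of $\mathcal E_r$.*

In case 1 it follows that $\mathcal E$ is determined by the abstract algebra $\mathcal A$, and that
$$\mathcal E=\{P\in\mathcal E_r: P\mathcal A+\mathcal AP\subset\mathcal A\}.$$
So the ideal theorem of [AMY] then characterizes transversality.

**Theorem C (factorization).** *For every singular foliation, $\mathcal A^2=\mathcal A$, and $\mathcal A$ is flat as a right module over its unitalization. In particular $\mathcal A$ is H-unital.*

By Wodzicki's theorem [W], every algebra extension with kernel $\mathcal A$ therefore satisfies excision in Hochschild and cyclic homology.

## 2. Conventions

Manifolds are Hausdorff and second countable, and kernels are complex valued. A *bisubmersion* is a member $(U,r,s)$ of the maximal path-holonomy atlas. A *morphism* is a smooth map commuting with $r$ and $s$. We treat a finite disjoint union of bisubmersions as one bisubmersion, even if the dimensions differ. We use the following facts from [AS1, §§2–3] and [AMY, §2].

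- **(F1)** $r^{-1}\mathcal F=s^{-1}\mathcal F=C_c^\infty(U;\ker dr)+C_c^\infty(U;\ker ds)$.
- **(F2)** The inverse $U^t=(U,s,r)$ and the composition $U\circ V=U\,{}_s\!\times_rV$ are bisubmersions. So is any manifold with a submersion to $U$, with the composed maps to $M$.
- **(F3)** Suppose $X_1,\dots,X_m\in\mathcal F$ generate $\mathcal F$ near a compact set $C$. Then a neighbourhood of $\{0\}\times C$ in $\mathbb R^m\times M$ is a bisubmersion, with $s(\xi,x)=x$ and $r(\xi,x)=\exp(\sum\xi_iX_i)x$.
- **(F4)** Suppose $\mathcal F$ comes from a source-connected Hausdorff Lie groupoid $W$. Then $W$ is a bisubmersion, and every bisubmersion has a local morphism to $W$ at each point. If $W$ is the holonomy groupoid of a projective foliation, these local morphisms are unique.

An *$r$-fibred distribution* $P$ on $U$ is a continuous map $P^r:C^\infty(U)\to C^\infty(M)$ that is $C^\infty(M)$-linear through $r$. It is a smooth family of distributions $P^x$ on the fibres $U^x=r^{-1}(x)$, with $r$-proper support.

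Fix a positive smooth density $\mu$ on $M$, and identify $P$ with the distribution $\varphi\mapsto\int P^r(\varphi)\mu$. We call $P$ *transverse* if the same distribution also comes from an $s$-fibred map $P^s$. Compactly supported smooth densities are transverse. We call them *smooth kernels*.

The convolution $P*Q$ on $U\circ V$ is obtained by applying first $Q^r$, with the point of $U$ as a parameter, and then $P^r$. If $P$ and $Q$ are transverse, so is $P*Q$, and $(P*Q)^s$ is obtained by applying first $P^s$ and then $Q^s$ [AMY, §7]. For $\chi\in C^\infty(M)$ put $\chi P=(r^*\chi)P$ and $P\chi=(s^*\chi)P$.

The algebra $\mathcal E_r$ consists of the $r$-locally finite sums of $r$-fibred distributions on bisubmersions, modulo a subspace $\mathcal N$. This subspace is the closed span of the differences $P-\pi_*P$, where $\pi$ is a morphism. Here "closed" means closed under termwise limits of uniformly $r$-locally finite nets. The space $\mathcal N$ is an ideal, because convolution commutes with push-forward and is separately continuous [AMY, §§3–4].

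The algebra $\mathcal E$ consists of the classes of sums of transverse distributions that are locally finite for both $r$ and $s$. The algebra $\mathcal A$ consists of the classes of smooth kernels.

By the Banach–Steinhaus theorem and the Montel property, a sequence of $r$-fibred distributions converges as soon as it converges on each test function. Closedness of $\mathcal N$ thus gives the following principle.

- **(L)** Suppose $P_j\to P$ and $Q_j\to Q$, each on a fixed bisubmersion. If $[P_j]=[Q_j]$ for all $j$, then $[P]=[Q]$.

We write $\|\cdot\|_l$ for an increasing family of $C^l$ norms on the relevant compact set, and $\langle n\rangle=1+|n|$. A family $(b_n)_{n\in\mathbb Z^m}$ in a chart space is *moderate* if, for each $l$, the norm $\|b_n\|_l$ is polynomially bounded in $n$.

## 3. Smoothing by averaging

We first prove the ideal theorem of [AMY] in a quantitative form.

For a bisubmersion $W$, let $\mathcal K_W$ be the space of compactly supported vector fields killed by both $dr$ and $ds$. A *lift* of $X\in\mathcal F$ is a vector field $\tilde X$ on $W$ with $dr\,\tilde X=0$ and $ds\,\tilde X=X\circ s$. Lifts exist locally by (F1), and hence globally by a partition of unity.

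**Lemma 1.**

(a) *Suppose $X_1,\dots,X_m$ generate $\mathcal F$ near $s(w)$, and let $\tilde X_i$ be any lifts. Near $w$, the sections of $\ker dr$ are generated by the $\tilde X_i$ and $\mathcal K_W$.*

(b) *If $\pi:U\to W$ is a morphism and $w=\pi(u)$, then $\ker dr_w=d\pi(\ker dr_u)+\mathcal K_W(w)$.*

*Proof.* (a) Let $Y$ be a section of $\ker dr$ supported near $w$. By (F1), $ds\,Y=\sum g_i\,X_i\circ s$ with compactly supported $g_i$. Then $Y-\sum g_i\tilde X_i\in\mathcal K_W$.

(b) Let $X'$ and $\tilde X$ be lifts of $X\in\mathcal F$ to $U$ and $W$. Let $\sigma$ be a local section of $s_U$ through $u$. By (a), for $y$ near $s(u)$,
$$d\pi\,X'(\sigma y)-\tilde X(\pi\sigma y)=\sum g_i(y)\tilde X_i(\pi\sigma y)+\sum h_j(y)Z_j(\pi\sigma y),$$
with smooth $g_i,h_j$ and $Z_j\in\mathcal K_W$. Applying $ds$ gives $\sum g_iX_i=0$. So $\sum(g_i\circ s)\tilde X_i$ agrees near $w$ with an element of $\mathcal K_W$. Hence $d\pi\,X'(u)-\tilde X(w)\in\mathcal K_W(w)$, and (a) gives the claim. ∎

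Take $Z_1,\dots,Z_k\in\mathcal K_W$ and $\omega\in C_c^\infty(\mathbb R^k)$ of integral one. Put
$$F(t,w)=\exp\Big(\sum t_iZ_i\Big)w,\qquad \operatorname{Av}Q=F_*(\omega\,dt\otimes Q).$$
Both $F$ and the projection are morphisms $\mathbb R^k\times W\to W$. Therefore $[\operatorname{Av}Q]=[Q]$ for every $r$-fibred $Q$.

**Lemma 2.** *Let $K\subset U$ be compact and let $E=\mathcal D_{K_1}(V)$. There is an averaging operator on $W=U\circ V$ such that, for every $r$-fibred $P$ supported in $K$, the map $b\mapsto\operatorname{Av}(P*b)$ is continuous from $E$ to a fixed chart space. More precisely,*
$$\operatorname{Av}(P*b)^x(w)=\langle P^x,\beta_b(\cdot,w)\rangle.\tag{1}$$
*Here $\beta_b(u,\cdot)$ is a smooth family of densities on $W^{r(u)}$, independent of $P$. It has fixed compact support, is linear in $b$, and satisfies $\|\beta_b\|_l\le C_l\|b\|_l$.*

*The symmetric statement holds for $b*P$ when $P$ is transverse.*

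*Proof.* If $\tilde X$ is a lift of $X$ to $V$, then $(0,\tilde X)$ is a lift to $W$. Lemma 1(a) gives
$$\ker dr_{(u,v)}=(0\oplus\ker dr_v)+\mathcal K_W(u,v).$$
Choose $\theta\in C_c^\infty(U)$ equal to one near $K$. Finitely many $Z_i$ suffice for this equality on the compact set $C=\operatorname{supp}\theta\circ K_1$. With these $Z_i$, the map
$$\Pi:\mathbb R^k\times W\to U\,{}_r\!\times_rW,\qquad \Pi(t,u,v)=(u,F(t,u,v))$$
is a submersion along $\{0\}\times C$. It remains one along $\operatorname{supp}\omega\times C$ if $\omega$ is supported close to $0$.

Let $\beta_b$ be the push-forward under $\Pi$ of the densities $\theta(u)\,\omega(t)dt\;b^{s(u)}(v)$, with $u$ as a parameter. It has the stated properties, and (1) is Fubini's theorem. The right side of (1) is smooth in $w$ and depends continuously on $\beta_b$, since $P$ is $r$-fibred.

For $b*P$, exchange $r$ and $s$. Averaging is the same operation on the underlying distribution for either fibration. It still preserves the class, because $b*P$ is also $r$-fibred. ∎

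**Lemma 3.** *If $W$ is as in (F4), every element of $\mathcal A$ is represented by a smooth kernel on $W$.*

*Proof.* By a partition of unity, it suffices to treat a smooth kernel $b$ on the domain of a morphism $\pi:U\to W$. By Lemma 1(b), we can choose the $Z_i$ so that $(t,u)\mapsto F(t,\pi u)$ is a submersion near $\{0\}\times\operatorname{supp}b$. For $\omega$ supported close to $0$, the representative $\operatorname{Av}(\pi_*b)$ is smooth. ∎

## 4. A resolution of the identity

Let $\chi\in C_c^\infty(M)$. Take $U\subset(-1,1)^m\times M$ as in (F3), with $C=\operatorname{supp}\chi$. Choose a smooth kernel $\rho$ on $U$ with $\rho^r(1)=\chi$. Choose $\theta\in C_c^\infty(U)$ equal to one near $\operatorname{supp}\rho$. For $n\in\mathbb Z^m$ define
$$e_n=e^{in\cdot\xi}\rho\ \text{ on }U,\qquad f_n=(2\pi)^{-m}e^{-in\cdot\xi}\,\theta\,d\xi\,\mu\ \text{ on }U^t.$$
We call these moderate families a *frame for $\chi$*. We use the same letters for their classes.

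The operators $e_n^s$ and $f_n^r$ integrate in $\xi$ against $e^{\pm in\cdot\xi}$ times a fixed test function. Integration by parts gives, for all $l$ and $N$,
$$\|e_n^s\varphi\|_l+\|f_n^r\varphi\|_l\le C_{l,N}\langle n\rangle^{-N}\|\varphi\|_{l+N}.\tag{2}$$
This also holds when $\varphi$ depends on further parameters. By (1), it follows that for $b$ in a fixed chart space,
$$\|\operatorname{Av}(f_n*b)\|_l+\|\operatorname{Av}(b*e_n)\|_l\le C_{l,N}\langle n\rangle^{-N}\|b\|_{l+N}.\tag{3}$$

**Lemma 4.** *The series $D=\sum_ne_n*f_n$ converges as an $r$-fibred distribution on $U\circ U^t$. For every $r$-fibred $Q$ on a bisubmersion $V$,*
$$[Q*D]=[Q]\chi,\qquad [D*Q]=\chi[Q].$$

*Proof.* Write the points of $U\circ U^t$ as $(\xi,\xi',y)$. Fourier inversion on $(-\pi,\pi)^m$ gives
$$\sum_n\frac{e^{in\cdot\xi}}{(2\pi)^m}\int e^{-in\cdot\xi'}\theta(\xi',y)\varphi(\xi,\xi',y)\,d\xi'=\theta(\xi,y)\varphi(\xi,\xi,y)$$
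in $C^\infty(U)$. So the series converges, and $D$ is the push-forward of $\rho$ under $u\mapsto(u,u)$.

Give $V'=\{(v,u):s(v)=r(u)\}$ the bisubmersion structure pulled back from $V$ by the projection, as in (F2). The distribution $Q*\rho$ is $r$-fibred on $V'$. The map $(v,u)\mapsto(v,u,u)$ is a morphism $V'\to V\circ U\circ U^t$, and it sends $Q*\rho$ to $Q*D$. The projection to $V$ is also a morphism, and it sends $Q*\rho$ to $Q\chi$. This proves the first identity.

For the second, argue in the same way with the family $\rho^x\otimes Q^x$ on $\{(u,v):r(u)=r(v)\}$ and the map $(u,v)\mapsto(u,u,v)$. ∎

Let $Q\in\mathcal E_r$ have a compactly supported representative. Lemma 4 and (L) give
$$Qe_n=0\ \text{ for all }n\ \Longrightarrow\ Q\chi=0,\qquad f_nQ=0\ \text{ for all }n\ \Longrightarrow\ \chi Q=0.\tag{4}$$

**Proof of Theorem A(1).** Let $(\psi_i)$ be a locally finite partition of unity on $M$ with compact supports. Each $\psi_iP$ has a compactly supported representative. Apply (4) with $\chi=1$ near the image of its support under $s$. This gives $\psi_iP=0$. The partial sums of $\sum\psi_iP$ converge to $P$ in the sense defining $\mathcal N$, so $P=0$. ∎

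By (4), no nonzero element of $\mathcal A$ annihilates $\mathcal A$ on either side. Hence $\mathcal A$ is an ideal in $\mathcal M(\mathcal A)$, and a multiplier is determined by either of its two maps. Smooth functions on $M$ also define multipliers.

## 5. Construction of the kernel

**Proposition 5.** *Let $T$ be a multiplier. Suppose that, for every frame, $(Te_n)$ and $(f_nT)$ are represented by moderate families in chart spaces. Then $T$ is given by an element of $\mathcal E$.*

*Proof.* Fix a frame for $\chi$, and moderate representatives $b_n$ of $Te_n$ and $b'_k$ of $f_kT$.

*Step 1: the matrix coefficients.* The element $f_kTe_n$ has two natural representatives. We choose between them according to which frequency is larger:
$$c_{kn}=\begin{cases}\operatorname{Av}(f_k*b_n),&|k|\ge|n|,\\ \operatorname{Av}(b'_k*e_n),&|k|<|n|.\end{cases}$$
All $c_{kn}$ lie in one chart space, on the disjoint union $W$ of two bisubmersions. By (3), for all $l,N\geq 0$ there are $C,N'\geq 0$ such that
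$$\|c_{kn}\|_l\le C\max(\langle k\rangle,\langle n\rangle)^{-N}\min(\langle k\rangle,\langle n\rangle)^{N'}.$$
Consequently both of the following bounds hold for all $k$ and $n$:
$$\|c_{kn}\|_l\le C\langle k\rangle^{-N}\langle n\rangle^{N'},\qquad \|c_{kn}\|_l\le C\langle n\rangle^{-N}\langle k\rangle^{N'}.\tag{5}$$

*Step 2: a transverse distribution.* On $U\circ W\circ U^t$ consider
$$P=\sum_{k,n}e_k*c_{kn}*f_n.$$
All terms are supported in one compact set. By (2), for every $N''$,
$$\|(e_k*c_{kn}*f_n)^r\varphi\|_l\le C\langle k\rangle^l\,\|c_{kn}\|_l\,\langle n\rangle^{-N''}\|\varphi\|_{l+N''}.$$
Use the first bound in (5) with $N=l+m+1$, and then take $N''=N'+m+1$. This shows that the series converges absolutely as an $r$-fibred distribution.

For the $s$-fibration, $e_k^s$ is applied first, so the same estimate holds with $\langle k\rangle$ and $\langle n\rangle$ exchanged. The second bound in (5) gives convergence as an $s$-fibred distribution. The two limits define the same distribution, because the partial sums do. Thus $P$ is transverse and compactly supported.

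*Step 3: $[P]=\chi T\chi$.* For fixed $k$, the series $P_k=\sum_nc_{kn}*f_n$ converges by (2) and (5). Its terms have the same classes as $b'_k*e_n*f_n$. By (L) and Lemma 4,
$$[P_k]=[b'_k*D]=f_kT\chi.$$
Let $a$ be a smooth kernel, and let $a'$ represent $T\chi[a]$. Then $P*a=\sum_ke_k*P_k*a$, and the terms have the same classes as $e_k*f_k*a'$. Hence
$$[P][a]=[D*a']=\chi T\chi[a].$$

*Step 4: patching.* Let $(\psi_i)$ be as in §4. Choosing $\chi=1$ on $\operatorname{supp}\psi_i\cup\operatorname{supp}\psi_j$, we get a transverse kernel $P_{ij}=\psi_iP\psi_j$ for $\psi_iT\psi_j$. If $\psi_iT\psi_j=0$, we take $P_{ij}=0$ instead.

Fix $j$ and take a frame for $\psi_j$. The $Te_n$ have representatives supported in one compact set. So for all but finitely many $i$, we have $\psi_iTe_n=0$ for every $n$. For these $i$, (4) gives $a\psi_iT\psi_j=0$ for every $a\in\mathcal A$, and hence $P_{ij}=0$. Symmetrically, for fixed $i$, only finitely many $P_{ij}$ are nonzero.

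Thus $\sum P_{ij}$ is locally finite for both $r$ and $s$. Its class sends $a$ to $\sum\psi_iT\psi_ja=Ta$. ∎

**Proof of Theorem A(2).** Let $P\in\mathcal E$. When $P$ is convolved with a fixed chart space, only a compact part of finitely many of its summands contributes. So Lemma 2 shows that $P$ defines a chartwise continuous multiplier. The resulting homomorphism is injective by A(1). Continuous linear maps preserve moderate families, so it is surjective by Proposition 5. ∎

**Proof of Theorem A(3).** Since $M$ is compact, every element of $\mathcal E_r$ has a compactly supported representative. Lemma 2 and A(1) give an injective homomorphism.

Let $L$ be a chartwise continuous endomorphism, and take a frame for $\chi=1$. The $Le_n$ have moderate representatives $b_n$. By (2), the series $P=\sum b_n*f_n$ converges as an $r$-fibred distribution.

Let $a$ be a smooth kernel. By (3), the kernels
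$$a_J=\sum_{|n|\le J}e_n*\operatorname{Av}(f_n*a)$$
converge in a chart space. Their limit has class $[a]$, by (L) and Lemma 4. Let $\tilde L$ lift $L$ on this chart space. Since $L$ is a module map,
$$\Big[\sum_{|n|\le J}b_n*f_n*a\Big]=[\tilde La_J].$$
By (L), $[P][a]=L[a]$. ∎

## 6. When every multiplier has a kernel

Let $W$ be a Lie groupoid as in (F4). For compact $K\subset W$, put $\mathcal N_K=\mathcal N\cap\mathcal D_K(W)$. This is a closed subspace of $\mathcal D_K(W)$. We begin with the usual closed graph argument for double centralizers (cf. [J]).

**Lemma 6.** *Let $T$ be a multiplier and $E$ a chart space. For some compact $K$, the maps $b\mapsto T[b]$ and $b\mapsto[b]T$ are continuous from $E$ to $\mathcal D_K(W)/\mathcal N_K$.*

*Proof.* Let $(K_j)$ be a compact exhaustion of $W$, and put
$$\Gamma_j=\{(b,b')\in E\times\mathcal D_{K_j}(W):T[b]=[b']\}.$$
The defining condition is equivalent to $(aT)[b]=a[b']$ for all $a\in\mathcal A$. So $\Gamma_j$ is closed, by (L).

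By Lemma 3, the projections of the $\Gamma_j$ cover $E$. One of them is therefore nonmeagre. By the open mapping theorem, that projection $\Gamma_j\to E$ is surjective and open. This proves the claim for $T[b]$. The other side is symmetric. ∎

Lemma 6 gives polynomially bounded representatives for one norm at a time. Proposition 5 needs one choice that works for all norms. The following property provides it.

> **(S)** For each compact $K\subset W$ there is a compact $K'\supset K$ with the following property. For each $p$ there are $q$ and constants $C,C_l,\nu_l$ such that, for all $b\in\mathcal N_K$ and $0<\varepsilon\le1$, some $b^\varepsilon\in\mathcal N_{K'}$ satisfies
> $$\|b-b^\varepsilon\|_p\le C\varepsilon\|b\|_q,\qquad \|b^\varepsilon\|_l\le C_l\varepsilon^{-\nu_l}\|b\|_q\quad\text{for all }l.$$

This is a variant of the condition $(\Omega)$ of Vogt and Wagner [VW]. The next proof adapts the Mittag-Leffler argument behind their splitting theorem.

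**Proposition 7.** *If (S) holds, then $\mathcal E=\mathcal M(\mathcal A)$.*

*Proof.* Fix a multiplier $T$ and a frame. Take $K$ from Lemma 6. For each $p$, let $q_p\ge p$ be an index given by (S), chosen increasing in $p$.

By Lemma 6, $Te_n$ has representatives $b_n^p\in\mathcal D_K(W)$ with $\|b_n^p\|_{q_p}$ polynomially bounded in $n$. The differences $d_n^p=b_n^{p+1}-b_n^p$ lie in $\mathcal N_K$ and are polynomially bounded in the same norm.

Apply (S) to $d^p_n$, with $1/\varepsilon$ a sufficiently large polynomial in $\langle n\rangle$. For each $p$ this gives a moderate family $g_n^p\in\mathcal N_{K'}$ with $\|d_n^p-g_n^p\|_p\le2^{-p}$. Hence
$$b_n=b_n^0+\sum_{p\ge0}(d_n^p-g_n^p)$$
converges in $\mathcal D_{K'}(W)$ and represents $Te_n$. For each $l$,
$$b_n=b_n^l-\sum_{p<l}g_n^p+\sum_{p\ge l}(d_n^p-g_n^p),$$
so $\|b_n\|_l$ is polynomially bounded. The same argument applies to $f_nT$. Now use Proposition 5. ∎

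Suppose $W$ is the Hausdorff holonomy groupoid of a projective foliation. By (F4), each bisubmersion has a unique morphism to $W$. Push-forward along these morphisms kills $\mathcal N$ and fixes the kernels on $W$. Thus $\mathcal N_K=0$, and (S) holds. The next proposition therefore completes the proof of Theorem B(1).

**Proposition 8.** *Property (S) holds for conical actions.*

*Proof.* Write the action on the right. Then $W=M\times G$, with $r(x,g)=x$ and $s(x,g)=xg$. Identify smooth kernels with functions $b(x,g)$, using left Haar measure on the $r$-fibres.

*Symmetries.* The smooth kernels in $\mathcal N$ are stable under multiplication by functions of $x$. They are also stable under
$$b(x,g)\mapsto b(xh,h^{-1}gh'),\qquad h,h'\in G.$$
Indeed, up to a constant, this operation is convolution on both sides with Dirac kernels on constant bisections, followed by push-forward under groupoid multiplication.

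Next let $O\subset M$ be invariant and open, and let $\delta$ be an equivariant diffeomorphism of $O$. We claim that $b(x,g)\mapsto b(\delta x,g)$ preserves $\mathcal N\cap C_c^\infty(O\times G)$.

For a bisubmersion $U$, (F4) gives $r^{-1}O=s^{-1}O$. Put $U^\delta=(r^{-1}O,\delta^{-1}r,\delta^{-1}s)$. This satisfies (F1), since $\delta$ preserves $\mathcal F|_O$. It belongs to the atlas, since $(x,g)\mapsto(\delta^{-1}x,g)$ is a morphism $W^\delta\to W$.

Fix $\psi\in C_c^\infty(O)$. Send an $r$-fibred $P$ on $U$ to the $r$-fibred distribution $\varphi\mapsto((\psi P)^r\varphi)\circ\delta$ on $U^\delta$. This operation commutes with push-forwards and limits, so it preserves $\mathcal N$. Taking $P=b$, and $\psi=1$ on $r(\operatorname{supp}b)$, proves the claim.

*Induction.* Call an open set $O\subset M$ *good* if (S) holds for all compact $K\subset O\times G$. Using a cutoff in $x$, we may then take $K'\subset O\times G$. By partitions of unity, a union of good sets is good.

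We prove by induction on depth that every point has a good neighbourhood. Let $O=\mathbb R^d\times Y$ be the neighbourhood in the definition of a conical action. By induction, its possibly empty subset $\{y\ne0\}$ is good.

Fix a compact $K\subset O\times G$. Choose a fibre metric on $Y$ with $|y|\le1$ on $K$. Let $\kappa(y)$ be a smooth cutoff equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Fix $p$, and let $b\in\mathcal N_K$. Consider the Taylor coefficients
$$b_j(u,y,g)=\frac1{j!}\,\partial_t^j\big|_{t=0}\,b(u,ty,g).$$
Dilations of $Y$ are equivariant, so $\kappa(y)b(u,ty,g)\in\mathcal N$ for $t>0$. By closedness, $\kappa b_j\in\mathcal N$. The same holds with any other cutoff in $|y|$. Write
$$b=\sum_{j\le p}\kappa b_j+c.$$
Then $c\in\mathcal N$, its $p$-jet vanishes along $y=0$, and $\|c\|_l\le C_l\|b\|_{l+p}$.

*The Taylor coefficients.* The group $\mathbb R^d\times G\times G$ acts by the symmetries above on the vector bundle $\mathbb R^d\times Y\times G$, and it is transitive on the base. Being a homogeneous polynomial in $y$, each $b_j$ is a compactly supported section of a homogeneous vector bundle of finite rank.

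Let $J_\varepsilon$ be convolution with a mollifier of scale $\varepsilon$ on this group. Then $\kappa J_\varepsilon b_j=\kappa J_\varepsilon(\kappa'b_j)$ for a fixed larger cutoff $\kappa'$, so $\kappa J_\varepsilon b_j\in\mathcal N$. By transitivity, all derivatives along the base can be moved onto the mollifier. The standard estimates give
$$\|\kappa b_j-\kappa J_\varepsilon b_j\|_p\le C\varepsilon\|b\|_{2p+1},\qquad \|\kappa J_\varepsilon b_j\|_l\le C_l\varepsilon^{-l}\|b\|_p.$$

*The remainder.* Choose $I\ge0$ with $\varepsilon/2<2^{-I}\le\varepsilon$. Write
$$c=\kappa(2^Iy)c+\sum_{i=0}^Ic_i,\qquad c_i=\big(\kappa(2^{i-1}y)-\kappa(2^iy)\big)c.$$
By Taylor's formula, the first term has $C^p$ norm at most $C\varepsilon\|c\|_{p+1}$. We approximate it by zero.

The rescaled kernels $c_i(u,2^{-i}y,g)$ belong to $\mathcal N$. They are supported in one compact subset of $\{1\le|y|\le4\}$, which is independent of $i$ and $p$. Their $C^l$ norms are at most $C_l\|c\|_l$. Apply (S) to them with $\varepsilon^{p+2}$ in place of $\varepsilon$, and undo the rescaling.

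Undoing the rescaling multiplies $C^l$ norms by at most $C_l\varepsilon^{-l}$. We obtain $c_i'\in\mathcal N$ with
$$\|c_i-c'_i\|_p\le C\varepsilon^2\|c\|_{q'},\qquad \|c'_i\|_l\le C_l\varepsilon^{-\nu'_l}\|c\|_{q'},$$
for some $q'$ and $\nu'_l$ independent of $i$. There are $I+1\le2/\varepsilon$ terms. Hence
$$b^\varepsilon=\sum_{j\le p}\kappa J_\varepsilon b_j+\sum_{i=0}^Ic'_i$$
satisfies the estimates in (S), with $q=p+\max(q',p+1)$. All supports lie in a compact set independent of $b$, $p$ and $\varepsilon$. Thus $O$ is good. ∎

**Proper actions are conical.** Let $H$ be the stabilizer of $x$, and let $S$ be the normal space to the orbit at $x$. By the slice theorem [P], the orbit has a neighbourhood $G\times_HS$. Since $H$ is compact, there is an invariant orthogonal splitting $S=S^H\oplus S'$. Take $\mathbb R^d=S^H$, $Y=G\times_HS'$ and $\operatorname{depth}(x)=\dim S'$.

At a point $(u,v)\in S^H\oplus S'$ with $v\ne0$, the normal space is $S/\mathfrak hv$. Its fixed subspace contains a copy of $S^H\oplus\mathbb Rv$. So the depth there is smaller.

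For a linear action transitive on $\mathbb R^n\setminus0$, give the origin depth one and the open orbit depth zero.

## 7. A multiplier without a kernel

We now prove Theorem B(2).

**The foliation.** For $n\ge1$ let $I_n=(\frac1{n+1},\frac1n)$, with midpoint $x_n$. Choose $\chi_n\in C_c^\infty(I_n)$ equal to one near $x_n$, with $\|\chi_n\|_l\le C_ln^{2l}$. Choose integers $1\le d_n\le n$ taking every positive value infinitely often. Put $\lambda_n=n^{2n}$, and define $h$ on $\bigcup I_n$ by
$$h(x)=\lambda_n^{-d_n-1/2}\sin\lambda_n(x-x_n)\qquad(x\in I_n).$$
Then $h(x_n)=0$, and
$$\sup_{I_n}|h^{(l)}|\le n^{-n}\quad(l\le d_n),\qquad |h^{(2d_n+1)}(x_n)|\ge n^n.\tag{6}$$

Choose $\epsilon_n>0$ so small that $\alpha=\sum\epsilon_n\chi_n$ and $\alpha h=\sum\epsilon_n\chi_nh$ are smooth on $\mathbb R$. Let $\mathbb R^2$ act on $M=\mathbb R^2$ by
$$(x,y)\cdot\xi=\big(x,\ y+\alpha(x)\xi_1+(\alpha h)(x)\xi_2\big).$$
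Let $W=M\times\mathbb R^2$ be the action groupoid, and write $z=(x,y)$.

**The multiplier.** Fix $w\in C_c^\infty(\mathbb R^2)$ of integral one, and put $w_n=e^{-in\xi_1}w$. Consider the properly supported smooth densities on $W$ given by
$$P_n=n^{d_n}\chi_n(x)\,\partial_2w_n(\xi),\qquad P'_n=n^{d_n}\chi_n(x)h(x)\,\partial_1w_n(\xi).$$
Over $\bigcup I_n$, the map $(z,\xi)\mapsto(z,\xi_1+h(x)\xi_2,0)$ is a morphism. Integration by parts shows that $P_n$ and $P'_n$ have the same push-forward under it. Hence $[P_n]=[P'_n]$.

Let $b$ be a smooth kernel on $W$. The products $[P_n][b]$ and $[b][P_n]$ are represented on $W$ by $n^{d_n}\chi_n(x)$ times, respectively,
$$\int\partial_2w_n(\zeta)\,b(z\cdot\zeta,\xi-\zeta)\,d\zeta\qquad\text{and}\qquad\int b(z,\xi-\zeta)\,\partial_2w_n(\zeta)\,d\zeta.$$
These integrals are supported in a fixed compact set $K$, and they decrease rapidly with $n$ in every $C^l$ norm. The same holds for $P'_n$, with $\partial_1$ in place of $\partial_2$ and with coefficient $n^{d_n}\chi_nh$.

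Fix $l$. If $d_n\le l$, then $\|n^{d_n}\chi_n\|_l\le C_ln^{3l}$. If $d_n>l$, then $\|n^{d_n}\chi_nh\|_l\le C_ln^{2l}$ by (6). So both series
$$T[b]=\sum_n[P_n][b],\qquad [b]T=\sum_n[b][P_n]$$
converge absolutely in the Fréchet space $\mathcal D_K(W)/\mathcal N_K$. Multiplication by a fixed smooth kernel is continuous between such quotient spaces. With Lemma 3, this shows that the formulas define a multiplier $T$.

**There is no kernel.** Suppose $P\in\mathcal E_r$ satisfies $Pa=Ta$ for all $a\in\mathcal A$. If $\psi_n\in C_c^\infty(I_n)$ equals one on $\operatorname{supp}\chi_n$, then $\psi_nP=[P_n]$ by Theorem A(1).

Cut $P$ off on the left by a compactly supported function equal to one near $[0,1]\times\{0\}$. By (F4), the result is represented by a compactly supported $r$-fibred distribution $Q$ on $W$. Put
$$\sigma(x,\eta)=\langle Q^{(x,0)},e^{i\eta\cdot\xi}\rangle.$$
Since $Q^r$ is continuous, each derivative of $\sigma$ is polynomially bounded in $\eta$, uniformly for $x\in[0,1]$.

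The operator $u\mapsto Q^r(u\circ s)$ depends only on $[Q]$ [AMY, §5]. Apply it to $u=e^{iny/\epsilon_n}$, and compare with $P_n$. For $x$ near $x_n$ we get
$$\sigma(x,n,nh(x))=n^{d_n}\gamma(nh(x)),\qquad\text{where }\ \gamma(\tau)=\int\partial_2w(\xi)\,e^{i\tau\xi_2}d\xi.$$
Note that $\gamma'(0)=-i$.

Choose an integer $d\ge1$ with $\partial_{\eta_2}\sigma(x_n,n,0)=O(n^{d-1})$. Restrict to the infinitely many $n$ with $d_n=d$, and put
$$H_n(x,\tau)=\sigma(x,n,\tau)-n^d\gamma(\tau).$$
Each derivative of $H_n$ at $(x_n,0)$ is polynomially bounded in $n$. Moreover $|\partial_\tau H_n(x_n,0)|\ge1$ for large $n$.

Differentiate the identity $H_n(x,nh(x))=0$ exactly $k$ times at $x_n$. This expresses $nh^{(k)}(x_n)\,\partial_\tau H_n(x_n,0)$ as a universal polynomial in derivatives of $H_n$ and lower derivatives of $nh$. By induction, $h^{(k)}(x_n)$ is polynomially bounded for every $k$. For $k=2d+1$ this contradicts (6). ∎

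By Lemma 6, this multiplier is continuous for the quotient topologies. So chartwise continuity in Theorem A cannot be weakened to that kind of continuity.

## 8. Factorization and H-unitality

We prove Theorem C by factoring along one flow at a time, as in [DM, Fr1, Fr2]. The additional point is that the factorization must respect relations that hold only modulo $\mathcal N$. We use the following result.

**Dixmier–Malliavin lemma** ([DM, Lemme 2.5], in the form stated in [Fr2, §1]). *Given $\varepsilon>0$ and positive numbers $c_k$, there are $\phi_0,\phi_1\in C_c^\infty(-\varepsilon,\varepsilon)$ and scalars $|z_k|\le c_k$ such that*
$$\delta_0=\phi_0+\sum_{k\ge0}z_k\phi_1^{(k)}\quad\text{in }\mathcal E'(\mathbb R).$$

Let $\mathcal A^+$ be the unitalization of $\mathcal A$. Consider a relation $\sum_{i=1}^n[b_i]\lambda_i=0$, with $b_i\in\mathcal D_K(V)$ and $\lambda_i\in\mathcal A^+$. By (L), the space
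$$\mathcal R=\Big\{(a_i)\in\mathcal D_K(V)^n:\sum[a_i]\lambda_i=0\Big\}$$
is closed. Choose $X_1,\dots,X_m\in\mathcal F$ generating $\mathcal F$ near $r(K)$.

*Step 1: a bisubmersion of iterated flows.* We claim that a neighbourhood $B$ of $\{0\}\times r(K)$ in $\mathbb R^m\times M$ is a bisubmersion for
$$s(t,x)=x,\qquad r(t,x)=e^{t_1X_1}\cdots e^{t_mX_m}x.$$

On the bisubmersion of (F3), property (F1) gives $dr(\partial_{\xi_i})=\sum_jA_{ij}\,X_j\circ r$ near $\{0\}\times r(K)$. At $\xi=0$ the left side is $X_i$. So we may subtract $(A_{ij}(0,\cdot)-\delta_{ij})\circ r$ from $A_{ij}$ and assume $A(0,x)=I$.

Inverting $A$ gives vector fields $X'_i$ that are killed by $ds$, are $r$-related to $X_i$, and equal $\partial_{\xi_i}$ at $\xi=0$. The map
$$(t,x)\mapsto e^{t_1X'_1}\cdots e^{t_mX'_m}(0,x)$$
is a local diffeomorphism near $\{0\}\times r(K)$ and commutes with $r$ and $s$. The claim follows from (F2).

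*Step 2: flows act by convolution.* Choose compactly supported vector fields $\hat X_j$ on $V$ that are killed by $ds$ and are $r$-related to $X_j$ near $K$. Put $\Psi_t=e^{t_1\hat X_1}\cdots e^{t_m\hat X_m}$. Identify $B\circ V$ with an open subset of $\mathbb R^m\times V$. Near $\{0\}\times K$, the map $(t,v)\mapsto\Psi_tv$ is a morphism to $V$.

Fix a cutoff $\chi$ equal to one near $r(K)$, with $\{0\}\times\operatorname{supp}\chi\subset B$. For $\phi\in C_c^\infty(\mathbb R^m)$ supported close to $0$, let $k_\phi=\phi(t)\,dt\,\chi\mu$, a smooth kernel on $B$. Computing with the $s$-fibration gives $k_\phi*a=\phi\,dt\otimes a$ for $a\in\mathcal D_K(V)$. Hence
$$[k_\phi][a]=\Big[\int\phi(t)\,\Psi_{t*}a\,dt\Big].\tag{7}$$

Let $L_j=\partial_{t_j}|_{t=0}\Psi_{t*}$. This is a differential operator, so it preserves $\mathcal D_K(V)$. Multiply a relation in $\mathcal R$ on the left by $[k_\phi]$, and let $\phi$ tend to $-\partial_j\delta_0$. By (7) and (L), the operator $L_j$ preserves $\mathcal R$.

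*Step 3: factorization.* Let $\mathbf b\in\mathcal R$. Choose the $c_k$ so small that $\sum c_k\|L_1^k\mathbf b\|_l<\infty$ for every $l$, and apply the lemma. Then
$$\mathbf b'=\sum_k(-1)^kz_kL_1^k\mathbf b$$
belongs to $\mathcal R$. Pairing the identity in the lemma with $t\mapsto(e^{t\hat X_1})_*\mathbf b$ gives
$$\mathbf b=\int\phi_0(t)\,(e^{t\hat X_1})_*\mathbf b\,dt+\int\phi_1(t)\,(e^{t\hat X_1})_*\mathbf b'\,dt.$$

Start from $\mathbf b=(b_i)$. Apply the same procedure to $\mathbf b$ and $\mathbf b'$ with $\hat X_2$, and continue through $\hat X_m$. By (7), we obtain $2^m$ smooth kernels $k_\nu$ and tuples $(b_{\nu i})_i\in\mathcal R$ with
$$[b_i]=\sum_\nu[k_\nu][b_{\nu i}],\qquad\sum_i[b_{\nu i}]\lambda_i=0.$$

This is the equational criterion for flatness of the right $\mathcal A^+$-module $\mathcal A$. The case $n=1$, $\lambda_1=0$ gives $\mathcal A^2=\mathcal A$.

The bar complex of $\mathcal A$ computes $\operatorname{Tor}^{\mathcal A^+}_*(\mathcal A,\mathbb C)$. This vanishes in positive degrees by flatness, and in degree zero it is $\mathcal A/\mathcal A^2=0$. So $\mathcal A$ is H-unital. ∎

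## References

- **[AB]** D. Aretz, C. Blohmann, *Functoriality of bornological groupoid convolution*, arXiv:2508.11005.
- **[AMY]** I. Androulidakis, O. Mohsen, R. Yuncken, *The convolution algebra of Schwartz kernels along a singular foliation*, arXiv:1910.02623.
- **[AS1]** I. Androulidakis, G. Skandalis, *The holonomy groupoid of a singular foliation*, J. reine angew. Math. 626 (2009), 1–37.
- **[AS2]** I. Androulidakis, G. Skandalis, *Pseudodifferential calculus on a singular foliation*, arXiv:0909.1342.
- **[DM]** J. Dixmier, P. Malliavin, *Factorisations de fonctions et de vecteurs indéfiniment différentiables*, Bull. Sci. Math. 102 (1978).
- **[Fr1]** M. Francis, *A Dixmier–Malliavin theorem for Lie groupoids*, arXiv:2009.13760.
- **[Fr2]** M. Francis, *H-unitality of smooth groupoid algebras*, arXiv:2307.00232.
- **[J]** B. E. Johnson, *An introduction to the theory of centralizers*, Proc. London Math. Soc. 14 (1964).
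- **[LMV]** J.-M. Lescure, D. Manchon, S. Vassout, *About the convolution of distributions on groupoids*, arXiv:1502.02002.
- **[LV]** J.-M. Lescure, S. Vassout, *On evolution equations for Lie groupoids*, arXiv:2010.00227.
- **[P]** R. Palais, *On the existence of slices for actions of non-compact Lie groups*, Ann. of Math. 73 (1961).
- **[VW]** D. Vogt, M. J. Wagner, *Charakterisierung der Quotientenräume von s und eine Vermutung von Martineau*, Studia Math. 67 (1980).
- **[W]** M. Wodzicki, *Excision in cyclic homology and in rational algebraic K-theory*, Ann. of Math. 129 (1989).
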